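\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Exact densities for functionals of linear growth]{Exact bulk and boundary densities for functionals of linear growth on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete metric space with a doubling measure and a Poincar\'e inequality, Hakkarainen, Kinnunen, Lahti and Lehtel\"a represented relaxed functionals of linear growth up to a constant. Under several hypotheses on the space and the domain, they also expressed Dirichlet data as a boundary penalty. We prove an exact representation, whose bulk density is an infimal convolution involving two norms on the cotangent bundle. We then prove an exact penalty formula in every such space, for every bounded open set whose boundary has finite codimension one Hausdorff measure. No locality, extension, measure density or boundary regularity condition is needed. The penalty formula rests on a structure theorem: at almost every point of a set of codimension one, the space has finitely many sides, along which all $\BV$ functions have traces.
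\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
Throughout, $(X,d,\mu)$ is a \emph{PI space}: $X$ is complete and has at least two points, $\mu$ is doubling with constant $c_d$, and a $(1,1)$-Poincar\'e inequality holds with constant $c_P$ and dilation $\lambda$. The constants $C,\alpha,\gamma$ depend only on these data.

Let $f:[0,\infty)\to[0,\infty)$ be convex and nondecreasing, with $mt\le f(t)\le M(1+t)$ for some $0<m\le M$. Put $f_\infty=\lim_{t\to\infty}f(t)/t$, so that $f$ is $f_\infty$-Lipschitz. For $U$ open and $u\in L^1_\loc(U)$, let
\[
\F(u,U)=\inf\Big\{\liminf_{i\to\infty}\int_U f(g_{u_i})\,d\mu:\ u_i\in\Lip_\loc(U),\ u_i\to u\text{ in }L^1_\loc(U)\Big\},
\]
where $g_v$ is the minimal $1$-weak upper gradient of $v$. On other sets, $\F(u,\cdot)$ is the infimum over open supersets. The choice $f(t)=t$ gives the total variation $|Du|$ and the perimeter $P(E,\cdot)=|D\chi_E|$. The space $\BV(U)$ consists of the $u\in L^1(U)$ with $|Du|(U)<\infty$. We write $|Du|=a_u\mu+|Du|^s$ for the Lebesgue decomposition. Clearly $m|Du|\le\F(u,\cdot)\le f(0)\mu+f_\infty|Du|$.

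The codimension one Hausdorff measure is $\cH=\lim_{R\to0}\cH_R$, where $\cH_R(A)$ is the infimum of $\sum_i\mu(B(x_i,r_i))/r_i$ over countable covers of $A$ by balls with $r_i\le R$. A set is called \emph{$\sigma$-finite} if it is $\sigma$-finite for $\cH$. We write $E^{(0)}$ and $E^{(1)}$ for the sets of points where $E$ has $\mu$-density $0$ and $1$, and $\partial^*E=X\setminus(E^{(0)}\cup E^{(1)})$. These sets are Borel. We write $E\sim_xF$ if $x\in(E\triangle F)^{(0)}$. If $E$ has finite perimeter, then $P(E,\cdot)=\theta_E\cH$, where $\theta_E=0$ off $\partial^*E$; see (F3) below, which also fixes $\alpha$ and $\gamma$.

Let $\Omega\Subset\Omega^*$ be bounded open sets and $h\in\BV(\Omega^*)$. The \emph{Dirichlet problem} is to minimize $\F(w,\Omega^*)$ over
\[
\BV_h(\Omega)=\{w\in\BV(\Omega^*):\ w=h\ \ \mu\text{-a.e. in }\Omega^*\setminus\Omega\}.
\]

\subsection{Previous results}
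Hakkarainen, Kinnunen, Lahti and Lehtel\"a \cite{HKLL} proved that $\F(u,\cdot)$ is a measure and that
\begin{equation}\label{old1}
f(a_u)\mu+f_\infty|Du|^s\le\F(u,\cdot)\le f(Ca_u)\mu+f_\infty|Du|^s.
\end{equation}
They showed that one cannot take $C=1$. Their main theorem says that the Dirichlet problem is equivalent to minimizing
\begin{equation}\label{old2}
\F(u,\Omega)+f_\infty\int_{\partial\Omega}|T_\Omega u-T_{X\setminus\overline\Omega}h|\,\theta_\Omega\,d\cH
\end{equation}
over $\BV(\Omega)$, under the following hypotheses.
\begin{itemize}
\item[(H1)] $X$ is \emph{local}: $\theta_E=\theta_F$ $\cH$-a.e.\ on $\partial^*E\cap\partial^*F$ for sets of finite perimeter.
\item[(H2)] $\Omega$ is a strong $\BV$ extension domain.
\item[(H3)] $\Omega$ and its complement have positive lower density $\cH$-a.e.\ on $\partial\Omega$.
\item[(H4)] $\cH(\partial\Omega\cap B(x,r))\le c\,\mu(B(x,r))/r$ for $x\in\partial\Omega$ and $0<r\le r_0$.
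\item[(H5)] The exterior trace $T_{X\setminus\overline\Omega}h$ exists.
\end{itemize}

To my knowledge, \eqref{old1} is still the best representation result in general PI spaces. On $\R^n$, including weighted cases, exact relaxation formulas are available by duality \cite{BVa,BDM,BBF}, and infimal convolutions are familiar from that theory. On metric spaces, superlinear growth is treated in \cite{AHM}, and weak gradients of exponent $1$ are compared with the area functional in \cite{APS}.

Later trace theorems assume a strong form of locality \cite{L1}, or a doubling measure and a Poincar\'e inequality on $\Omega$ itself \cite{LS2,L3}. Penalties with a single-valued trace are used on regular domains in \cite{LMSS,GM}, and rough traces are studied in \cite{BM,L3}. In a general PI space, Lahti and Shanmugalingam \cite{LS1} attach to each individual $\BV$ function at most $1/\gamma$ jump values at a point. Their counting idea is used below.

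\subsection{New results}
A $\BV$ function $u$ has an approximate Cheeger differential $du(x)$ at $\mu$-a.e.\ point; its construction is recalled in Section~\ref{sec:bulk}. Our first theorem replaces \eqref{old1} by an identity.

\begin{main}\label{A}
There are measurable fields of norms $|\cdot|_x$ and $N_x$ on the Cheeger cotangent spaces, depending only on $(X,d,\mu)$, such that $N_x\le|\cdot|_x\le CN_x$ and, $\mu$-a.e.,
\begin{equation}\label{norms}
g_v=|dv|_x\quad(v\in\Lip_\loc),\qquad a_u=N_x(du)\quad(u\in\BV_\loc).
\end{equation}
Define
\[
\Phi_f(x,\xi)=\min_\eta\big\{f(|\eta|_x)+f_\infty N_x(\xi-\eta)\big\}.
\]
If $U$ is open and $\F(u,U)<\infty$, then for every Borel set $B\subset U$,
\begin{equation}\label{bulk}
\F(u,B)=\int_B\Phi_f(x,du(x))\,d\mu(x)+f_\infty|Du|^s(B).
\end{equation}
\end{main}

The differential is really needed: even for the area functional and Lipschitz $u$, the density is not a function of $(x,a_u,g_u)$ (Example~\ref{ex1}). Corollary~\ref{rigid} characterizes the spaces in which \eqref{old1} holds with $C=1$.

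For the boundary term we need a notion of side that does not depend on the function.

\begin{definition}
Let $S\subset X$ be a $\sigma$-finite Borel set. A \emph{system of sides} along $S$ assigns to $\cH$-a.e.\ $x\in S$ a finite list $A_1(x),\dots,A_{k(x)}(x)$ of disjoint Borel sets of finite perimeter. The list is constant on each piece of a countable Borel partition, and the following hold.
\begin{itemize}
\item[(S1)] Each $A_j(x)$ has lower density at least $\gamma$ at $x$, and their union has density $1$ at $x$. In particular $k(x)\le1/\gamma$.
\item[(S2)] If $E$ has finite perimeter, then for $\cH$-a.e.\ $x\in S$ and each $j$, one of the sets $A_j(x)\cap E$ and $A_j(x)\setminus E$ has density $0$ at $x$.
\end{itemize}
A function $w$ has \emph{trace} $T_jw(x)=\tau\in[-\infty,\infty]$ if $A_j(x)\setminus\{w\in V\}$ has density $0$ at $x$ for every neighbourhood $V$ of $\tau$. We put $Tw=(T_1w,\dots,T_kw)$.
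\end{definition}

Given such a system, define for $I\subset\{1,\dots,k(x)\}$ and $z\in[-\infty,\infty]^{k(x)}$
\begin{equation}\label{Theta}
A_I(x)=\bigcup_{j\in I}A_j(x),\qquad \kappa_x(I)=\theta_{A_I(x)}(x),\qquad
\Theta_x(z)=\int_\R\kappa_x(\{j:z_j>t\})\,dt.
\end{equation}

\begin{main}\label{B}
Let $S\subset X$ be a $\sigma$-finite Borel set.
\begin{itemize}
\item[(a)] A system of sides along $S$ exists. At $\cH$-a.e.\ $x$ it is unique up to order and $\sim_x$.
\item[(b)] For $\cH$-a.e.\ $x\in S$, $\Theta_x$ is a seminorm on $\R^{k(x)}$, and
\[
\alpha(\max z-\min z)\le\Theta_x(z)\le c_d(\max z-\min z).
\]
\item[(c)] If $U$ is open and $w\in\BV(U)$, then $Tw$ exists and is finite $\cH$-a.e.\ in $S\cap U$, and
\[
|Dw|(B)=\int_B\Theta_x(Tw(x))\,d\cH(x)\qquad\text{for all Borel }B\subset S\cap U.
\]
\end{itemize}
\end{main}

For the Dirichlet problem, set
\[
\Gamma=\partial\Omega\cap\Omega^{(1)},\qquad \Sigma=\partial\Omega\setminus\Omega^{(0)}=\partial^*\Omega\cup\Gamma,
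\qquad u^h=u\chi_\Omega+h\chi_{\Omega^*\setminus\Omega}.
\]
Call a side $A_j(x)$ \emph{inner} if $A_j(x)\setminus\Omega$ has density $0$ at $x$, and \emph{outer} if $A_j(x)\cap\Omega$ does.

\begin{main}\label{C}
Let $X$ be any PI space, let $\Omega\Subset\Omega^*$ be bounded open sets, and let $h\in\BV(\Omega^*)$.

\emph{(a)} Suppose that $\cH(\Sigma)<\infty$. At $\cH$-a.e.\ point of $\Sigma$ every side is inner or outer. Every $u\in\BV(\Omega)$ has finite traces along the inner sides $\cH$-a.e.\ on $\Sigma$. Write $(Tu,Th)$ for the vector of inner traces of $u$ and outer traces of $h$, and put
\[
\mathcal J(u)=\int_\Omega\Phi_f(x,du)\,d\mu+f_\infty|Du|^s(\Omega)+f_\infty\int_\Sigma\Theta_x(Tu,Th)\,d\cH.
\]
Then, as an identity in $[0,\infty]$,
\begin{equation}\label{penalty}
\F(u^h,\Omega^*)=\mathcal J(u)+\F(h,\Omega^*\cap\Omega^{(0)}).
\end{equation}
Thus $u^h\in\BV(\Omega^*)$ if and only if $\mathcal J(u)<\infty$, and $u^h$ solves the Dirichlet problem if and only if $u$ minimizes $\mathcal J$ over $\BV(\Omega)$.

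\emph{(b)} In the situation of \emph{(a)}, at $\cH$-a.e.\ $x\in\partial^*\Omega$ where the inner traces of $u$ have a common value $s$ and the outer traces of $h$ have a common value $s'$,
\[
\Theta_x(Tu,Th)=|s-s'|\,\theta_\Omega(x).
\]

\emph{(c)} Suppose only that $\Gamma$ is $\sigma$-finite. For $w\in\BV_h(\Omega)$, let $J$ be the set where the lower and upper approximate limits of $w-h$ differ. Then $S=\Gamma\cup(J\cap\partial^*\Omega)$ is $\sigma$-finite, and
\[
\F(w,\Omega^*)=\F(w,\Omega)+f_\infty\int_S\big(\Theta_x(Tw)-\Theta_x(Th)\big)\,d\cH+\F(h,\Omega^*\setminus\Omega),
\]
where the traces are now taken along all sides.
\end{main}

Part (a) removes (H1), (H2), (H3) and (H5), and weakens (H4) to $\cH(\Sigma)<\infty$. It allows slits, cusps, infinitely many components, and even $\mu(\partial\Omega)>0$. In $\R^n$ the same condition appears in \cite{CLT}, in connection with divergence-measure fields.

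Under (H1)--(H5) one has $\cH(\partial\Omega)<\infty$ and $\cH(\partial\Omega\setminus\partial^*\Omega)=0$, and both traces in \eqref{old2} exist \cite[Section 5]{HKLL}. So (a) and (b) contain the main theorem of \cite{HKLL}, and show that \eqref{old2} itself does not require locality. Part (c) covers sets of infinite perimeter, such as the snowflake domain. Example~\ref{ex3} shows that the remaining hypotheses cannot be dropped.

\section{Tools}

We use the following published results.

\smallskip\noindent\textbf{(F1)} \cite{M}, \cite[Section 3]{HKLL}. When finite on an open set $U$, $|Du|$ and $\F(u,\cdot)$ are Radon measures on $U$. The variation is subadditive in $u$, and on open sets it is lower semicontinuous under $L^1_\loc$ convergence. If $u\in\BV(U)$ and $\zeta$ is Lipschitz with compact support in $U$, then $\zeta u\in\BV(X)$. Sets of finite perimeter form an algebra, with $P(X\setminus E,\cdot)=P(E,\cdot)$ and
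\[
P(E\cap F,\cdot)+P(E\cup F,\cdot)\le P(E,\cdot)+P(F,\cdot).
\]

\noindent\textbf{(F2)} Coarea formula \cite[Proposition 4.2]{M}. For $u\in L^1_\loc(U)$, the identity $|Du|(B)=\int_\R P(\{u>t\},B)\,dt$ holds for $B=U$. It holds for all Borel $B\subset U$ if $|Du|(U)<\infty$.

\smallskip\noindent\textbf{(F3)} \cite[Theorems 5.3 and 5.4]{A}, \cite[Theorem 4.6]{AMP}. There are $\alpha>0$ and $\gamma\in(0,1/2]$ with the following property. If $P(E,U)<\infty$, then $P(E,\cdot)=\theta_E\cH$ on $U$, where $\theta_E$ is Borel, $\alpha\le\theta_E\le c_d$ on $\partial^*E$, and $\theta_E=0$ elsewhere. Moreover, $E$ has lower density at least $\gamma$ at $\cH$-a.e.\ point of $\partial^*E\cap U$.

\smallskip\noindent\textbf{(F4)} Federer's characterization, due in this setting to Lahti \cite[Theorem 1.1]{L2}. If $E$ is $\mu$-measurable and $\cH(\partial^*E)<\infty$, then $P(E,X)<\infty$.

\smallskip\noindent\textbf{(F5)} The Poincar\'e inequality gives
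\[
\min\{\mu(B(x,r)\cap E),\mu(B(x,r)\setminus E)\}\le2c_Pr\,P(E,B(x,\lambda r)).
\]
Put $M_R\nu(x)=\sup_{r\le R}\nu(B(x,r))/\mu(B(x,r))$. For Lebesgue points $x,y$ of $u\in\BV_\loc(X)$ with $2\lambda d(x,y)\le R$, the telescoping argument \cite{HK,LT} gives
\[
|u(x)-u(y)|\le Cd(x,y)\big(M_R|Du|(x)+M_R|Du|(y)\big).
\]

\noindent\textbf{(F6)} Cheeger's theorem \cite{Ch,Ke}. Let $\Lip v(x)=\limsup_{y\to x}|v(y)-v(x)|/d(x,y)$. Up to a $\mu$-null set, $X$ is a countable disjoint union of Borel sets $Y$, each with a Lipschitz map $\varphi:X\to\R^n$, where $n\le C$. For every Lipschitz $v$ and a.e.\ $x\in Y$ there is a unique $dv(x)\in\R^n$ with $\Lip(v-dv(x)\cdot\varphi)(x)=0$. The differential $dv$ is measurable in $x$ and linear in $v$. We fix these charts, and call $\R^n$ the cotangent space at $x\in Y$.

\smallskip\noindent\textbf{(F7)} Koml\'os' theorem \cite{Ko}. A bounded sequence in $L^1$ of a finite measure has a subsequence such that the Ces\`aro means of every further subsequence converge a.e.\ to one integrable function.

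\begin{lemma}\label{local}
Let $U$ be bounded and open, and let $u,v\in\BV(U)$. Then
\begin{equation}\label{compare}
\F(u,\cdot)\le\F(v,\cdot)+f_\infty|D(u-v)|.
\end{equation}
If $u-v$ has approximate limit $0$ at every point of a Borel set $B\subset U$, then $|Du|=|Dv|$ and $\F(u,\cdot)=\F(v,\cdot)$ on $B$. In particular, if $E,F$ have finite perimeter, then $\theta_E=\theta_F$ $\cH$-a.e.\ on $\{x:E\sim_xF\}$.
\end{lemma}

\begin{proof}
Add approximating sequences $v_i$ for $v$ and $z_i$ for $u-v$, and use $f(g_{v_i+z_i})\le f(g_{v_i})+f_\infty g_{z_i}$. This gives \eqref{compare} on open sets, and outer regularity gives it on Borel sets.

For $t\ne0$, the set $B$ does not meet $\partial^*\{u-v>t\}$. Hence $|D(u-v)|(B)=0$ by (F2) and (F3). Now apply \eqref{compare} in both directions, for $f$ and for the integrand $t\mapsto t$. For the last claim, take $u=\chi_E$ and $v=\chi_F$ on large balls.
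\end{proof}

The next lemma is a standard boxing argument; compare \cite[Section 5]{HKLL}.

\begin{lemma}\label{box}
Suppose that $\mu(E_n)+P(E_n,X)\to0$. Then the set of points at which every $E_n$ has lower density at least $\gamma$ is $\cH$-null.
\end{lemma}

\begin{proof}
Let $Z$ be a bounded part of this set and fix $R>0$. By doubling, $\inf_{x\in Z}\mu(B(x,R))>0$. So for large $n$, the ratio $\rho_x(r)=\mu(E_n\cap B(x,r))/\mu(B(x,r))$ satisfies $\rho_x(R)\le\gamma/2$ for all $x\in Z$. Let $r_x$ be the first of $R,R/2,\dots$ with $\rho_x(r_x/2)>\gamma/2$. Then $\gamma/(2c_d)<\rho_x(r_x)\le\gamma/2$, and (F5) gives
\[
\mu(B(x,r_x))/r_x\le CP(E_n,B(x,\lambda r_x)).
\]
The $5r$-covering lemma, applied to the balls $B(x,\lambda r_x)$, yields $\cH_{5\lambda R}(Z)\le CP(E_n,X)$. Let $n\to\infty$, and then $R\to0$.
\end{proof}

\section{The bulk density: proof of Theorem \ref{A}}\label{sec:bulk}

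In this section, ``a.e.'' refers to $\mu$.

\subsection*{Step 1: the two norms}
If $x$ is a density point of a set $G$, doubling gives $\dist(y,G)=o(d(x,y))$ as $y\to x$. For Lipschitz $v$ and such a point $x\in G$, the number $\Lip v(x)$ can therefore be computed using only $y\in G$. In particular, $dv=dv'$ a.e.\ on $\{v=v'\}$, and $dv$ is defined for locally Lipschitz $v$.

For such $v$ we have the well-known inequalities
\begin{equation}\label{chain}
a_v\le g_v\le\Lip v\le Ca_v\quad\text{a.e.}
\end{equation}
The first follows from the definition of $|Dv|$, and the second holds because $\Lip v$ is an upper gradient. For the third we may assume $v$ is Lipschitz on $X$. Take rational $s,R>0$. By (F5) and the preceding paragraph, $\Lip v\le2Cs$ a.e.\ on $\{M_R|Dv|\le s\}$. Since $M_R|Dv|\to a_v$ a.e.\ as $R\to0$, the inequality follows.

Fix a chart $(Y,\varphi)$ and put $\ell_x(\xi)=\Lip(\xi\cdot\varphi)(x)$. By the uniqueness in (F6), $\ell_x$ is a norm for a.e.\ $x\in Y$. Also $\Lip v=\ell_x(dv)$ a.e.\ on $Y$.

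Let $p_v$ stand for either $g_v$ or $a_v$. In both cases $p_{v+v'}\le p_v+p_{v'}$ and $p_{tv}=|t|p_v$ a.e. By \eqref{chain}, for a.e.\ $x\in Y$ the map $\Q^n\ni q\mapsto p_{q\cdot\varphi}(x)$ extends to a norm on $\R^n$ lying between $C^{-1}\ell_x$ and $\ell_x$. Call this norm $|\cdot|_x$ when $p=g$, and $N_x$ when $p=a$. Both are measurable in $x$, and $N_x\le|\cdot|_x\le CN_x$. For locally Lipschitz $v$ and a.e.\ $x\in Y$ in its domain,
\[
|p_v(x)-p_{q\cdot\varphi}(x)|\le\Lip(v-q\cdot\varphi)(x)=\ell_x(dv(x)-q)\qquad\text{for all }q\in\Q^n.
\]
Letting $q\to dv(x)$ proves both identities in \eqref{norms} for locally Lipschitz functions.

Now let $u\in\BV_\loc$. After multiplying by a cutoff we may assume $u\in\BV(X)$. Let $G_j$ be the set of Lebesgue points of $u$ where $|u|\le j$ and $M_1|Du|\le j$. These sets cover almost all of $X$. By (F5) and McShane's extension theorem, $u$ agrees on $G_j$ with a Lipschitz function $v_j$ on $X$. Define $du=dv_j$ a.e.\ on $G_j$. By the first paragraph, $du$ is independent of the choices and linear in $u$. Lemma~\ref{local}, applied at the density points of $G_j$, gives $a_u=a_{v_j}=N_x(du)$ a.e.\ on $G_j$. This proves \eqref{norms}.

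The minimum defining $\Phi_f$ is attained, by continuity and coercivity. It equals the infimum over rational $\eta$, so $\Phi_f(x,du(x))$ is measurable. Since \eqref{bulk} is a local identity between measures, we assume from now on that $U$ is bounded and $u\in\BV(U)$.

\subsection*{Step 2: the upper bound}
For every Lipschitz $v$, \eqref{compare} gives
\[
\F(u,\cdot)\le f(g_v)\mu+f_\infty|D(u-v)|.
\]
Taking $v=0$ bounds the singular part of $\F(u,\cdot)$ by $f_\infty|Du|^s$. Taking $v=q\cdot\varphi$ bounds its density by $f(|q|_x)+f_\infty N_x(du-q)$ a.e.\ on $Y\cap U$. The infimum over $q\in\Q^n$ yields
\begin{equation}\label{upper}
\F(u,\cdot)\le\Phi_f(x,du)\mu+f_\infty|Du|^s.
\end{equation}

\subsection*{Step 3: a recovery sequence with a.e.\ convergent differentials}
Choose $u_i\in\Lip_\loc(U)$ with $u_i\to u$ in $L^1_\loc(U)$ and $\int_Uf(g_{u_i})\,d\mu\to\F(u,U)$. We may assume that $g_{u_i}=|du_i|_x$ is bounded in $L^1(U)$.

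Let $c(x)>0$ be the minimum of $|\cdot|_x$ on the Euclidean unit sphere. The chart dimensions are bounded, so we may regard all $du_i$ as taking values in one Euclidean space. The coordinates of $c\,du_i$ are bounded in $L^1(U)$. Apply (F7) to each coordinate in turn, and replace $u_i$ by the Ces\`aro means of the resulting subsequence.

The new sequence still converges to $u$ in $L^1_\loc(U)$. The functional $v\mapsto\int_U f(g_v)\,d\mu$ is convex, so the upper limit of the new energies is at most $\F(u,U)$. By the definition of $\F$, they converge to $\F(u,U)$. In addition we now have
\[
du_i\to\eta\quad\text{a.e. in }U
\]
for some measurable $\eta$. By Fatou's lemma, $|\eta|_x\in L^1(U)$.

\subsection*{Step 4: the lower bound}
We split the energy in the manner of Brezis and Lieb \cite{BL}. Put $\psi(t)=f(t)-f_\infty t$. For each $\varepsilon>0$ there is $K_\varepsilon$ with $|\psi(t)|\le\varepsilon t+K_\varepsilon$. Hence the functions $\psi(|du_i|_x)$ are uniformly integrable. By Vitali's theorem they converge to $\psi(|\eta|_x)$ in $L^1(U)$.

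Let $v$ be Lipschitz. The functions $|du_i|_x-|du_i-dv|_x$ are bounded in absolute value by $g_v$, so they converge in $L^1(U)$ to $|\eta|_x-|\eta-dv|_x$. Combining the two limits gives
\begin{equation}\label{split}
f(g_{u_i})-f_\infty g_{u_i-v}\ \longrightarrow\ r_v:=f(|\eta|_x)-f_\infty|\eta-dv|_x\quad\text{in }L^1(U).
\end{equation}

Pass to a subsequence along which $f(g_{u_i})\mu$ converges weakly* in $U$ to a Radon measure $\nu$. Then $\nu(U)\le\F(u,U)$. By \eqref{split}, for every Lipschitz $v$ the measures $g_{u_i-v}\mu$ converge weakly* to $\sigma_v=(\nu-r_v\mu)/f_\infty$. For open sets $V'\Subset V\subset U$,
\[
|D(u-v)|(V')\le\liminf_i\int_{V'}g_{u_i-v}\,d\mu\le\sigma_v(\overline{V'})\le\sigma_v(V).
\]
By regularity $\sigma_v\ge|D(u-v)|$, that is,
\[
\nu\ge r_v\mu+f_\infty|D(u-v)|.
\]
Taking $v=0$ gives $\nu^s\ge f_\infty|Du|^s$. Taking $v=q\cdot\varphi$ shows that for a.e.\ $x\in Y\cap U$, and all $q\in\Q^n$ simultaneously, the density of $\nu$ at $x$ is at least
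\[
f(|\eta(x)|_x)-f_\infty|\eta(x)-q|_x+f_\infty N_x(du(x)-q).
\]
Let $q\to\eta(x)$. The density is then at least $f(|\eta|_x)+f_\infty N_x(du-\eta)\ge\Phi_f(x,du)$. Therefore
\[
\F(u,U)\ge\nu(U)\ge\int_U\Phi_f(x,du)\,d\mu+f_\infty|Du|^s(U).
\]
The two measures in \eqref{upper} thus have the same finite total mass, and so they are equal. \qed

\medskip
Note that
\begin{equation}\label{sandwich}
f(N_x(\xi))\le\Phi_f(x,\xi)\le f(|\xi|_x).
\end{equation}
The first inequality holds because $N_x\le|\cdot|_x$ and $f$ is nondecreasing and $f_\infty$-Lipschitz. For the second, take $\eta=\xi$. So Theorem~\ref{A} implies \eqref{old1}.

\begin{corollary}\label{rigid}
Let $f$ be non-affine. The formula $\F(u,\cdot)=f(a_u)\mu+f_\infty|Du|^s$ holds for all $\BV$ functions on bounded open sets if and only if $|Dv|=g_v\mu$ for every Lipschitz $v$. In particular, if it holds for one non-affine $f$, it holds for every $f$.
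\end{corollary}

\begin{proof}
The second condition says that $N_x=|\cdot|_x$ a.e. By \eqref{sandwich} it implies the formula for every $f$.

Conversely, applying the formula to the functions $q\cdot\varphi$ and using continuity gives $\Phi_f(x,\cdot)=f(N_x(\cdot))$ for a.e.\ $x$. Fix such an $x$. Put $t_0=\max\{t:f(t)=f(0)\}$ and $t_1=\inf\{t:f'_+(t)=f_\infty\}$, with $\inf\emptyset=\infty$. Then $t_0\le t_1$, and $t_1>0$ because $f$ is not affine. Choose $t\in[t_0,t_1]\cap(0,\infty)$.

Let $N_x(\xi)=t$, let $\eta$ attain the minimum in $\Phi_f(x,\xi)$, and put $s=|\eta|_x$ and $r=N_x(\xi-\eta)$. Then $f(t)=f(s)+f_\infty r$ and $s+r\ge t$. If $s>t$, then $f(s)>f(t)$, which is impossible. If $s<t$, then $f(t)-f(s)<f_\infty(t-s)\le f_\infty r$, which is also impossible. So $s=t$ and $r=0$, which gives $|\xi|_x=N_x(\xi)$. By homogeneity the two norms agree.
\end{proof}

\section{Sides: proof of Theorem \ref{B}}

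In this section and the next, ``a.e.\ $x$'' refers to $\cH$.

\subsection*{Proof of (a)}
Choose a finite Borel measure $\nu$ on $S$ with the same null sets as the restriction of $\cH$ to $S$. Let $\cP$ be a finite partition of $X$ into Borel sets of finite perimeter. Call a cell $A\in\cP$ \emph{active at $x$} if $x\notin A^{(0)}$, and let $k_\cP(x)$ be the number of active cells. This is a Borel function.

The union of the active cells has density $1$ at $x$. By (F3), for a.e.\ $x$ every active cell has lower density at least $\gamma$, so $k_\cP\le1/\gamma$ a.e. Every active cell contains an active cell of any given finite refinement, so refining $\cP$ cannot decrease $k_\cP$.

Let $L=\sup_\cP\int k_\cP\,d\nu<\infty$. By taking common refinements, choose partitions $\cP_n$, each refining the previous one, with $\int k_{\cP_n}\,d\nu\to L$. Put $k=\lim_nk_{\cP_n}$, so that $\int k\,d\nu=L$. For a.e.\ $x\in S$ there is a first index $n(x)$ with $k_{\cP_{n(x)}}(x)=k(x)$. Let $A_1(x),\dots,A_{k(x)}(x)$ be the cells of $\cP_{n(x)}$ active at $x$, listed according to a fixed ordering of that partition. Only countably many lists occur, each on a Borel set, and (S1) holds a.e.

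Let $E$ have finite perimeter; we may assume it is Borel. Let $\cP_n'$ be the common refinement of $\cP_n$ and $\{E,X\setminus E\}$, and put $k'=\lim_nk_{\cP_n'}$. Then $k'\ge k$, while $\int k'\,d\nu\le L$ by monotone convergence. So $k'=k$ a.e. At such a point, with $n=n(x)$,
\[
k(x)=k_{\cP_n}(x)\le k_{\cP'_n}(x)\le k'(x)=k(x).
\]
Hence $E$ splits no $A_j(x)$ into two active cells. This is (S2).

Given two systems, apply (S2) for each of them to the countably many sets occurring in the other. For a.e.\ $x$, each side of either system is then contained, up to a set of density $0$ at $x$, in exactly one side of the other. Sides are disjoint and have positive lower density, so these two correspondences are mutually inverse. This proves uniqueness. \qed

\medskip
For a measurable set $E$, put $I_E(x)=\{j:x\in(A_j(x)\setminus E)^{(0)}\}$. If $E$ has finite perimeter, (S1) and (S2) give $E\sim_xA_{I_E(x)}(x)$ for a.e.\ $x\in S$. Only countably many sets $A_I(x)$ occur, so Lemma~\ref{local} yields
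\begin{equation}\label{theta}
\theta_E(x)=\kappa_x(I_E(x))\qquad\text{for a.e. }x\in S.
\end{equation}
In particular, up to relabelling and null sets, $\kappa_x$ and $\Theta_x$ do not depend on the chosen system.

\subsection*{Proof of (b)}
By (S1), $x\in\partial^*A_I(x)$ exactly when $I$ is nonempty and proper. So $\kappa_x(I)\in[\alpha,c_d]$ for those $I$, and $\kappa_x(I)=0$ otherwise. This gives the two bounds. By (F1), for a.e.\ $x$ and all $I,I'$,
\[
\kappa_x(I^c)=\kappa_x(I),\qquad\kappa_x(I\cap I')+\kappa_x(I\cup I')\le\kappa_x(I)+\kappa_x(I').
\]
The function $\Theta_x$ is the Lov\'asz extension of $\kappa_x$, and the Lov\'asz extension of a submodular set function is convex \cite{Lo}. It is positively homogeneous by definition, and even because $\kappa_x(I^c)=\kappa_x(I)$. Hence it is a seminorm. \qed

\medskip
For Theorem~\ref{C} we need a version of (c) for functions not known to be in $\BV$.

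\begin{lemma}\label{levels}
Let $w:X\to\R$ be measurable, and suppose that $E_t=\{w>t\}$ has finite perimeter for almost every $t$. Then $Tw(x)\in[-\infty,\infty]^{k(x)}$ exists for a.e.\ $x\in S$, and
\[
\int_\R P(E_t,B)\,dt=\int_B\Theta_x(Tw(x))\,d\cH(x)\qquad\text{for all Borel }B\subset S.
\]
\end{lemma}

\begin{proof}
Choose a countable dense set $D\subset\R$ of levels with finite perimeter. Discard a null subset of $S$ so that (S2) holds everywhere for all $E_t$, $t\in D$. Define the Borel functions
\[
\tau_j(x)=\sup\{t\in D:j\in I_{E_t}(x)\},\qquad\sup\emptyset=-\infty.
\]
The sets $E_t$ decrease in $t$. So for every real $t<\tau_j(x)$, the set $A_j(x)\setminus E_t$ has density $0$ at $x$. For $t>\tau_j(x)$, apply (S2) at a level in $D\cap(\tau_j(x),t)$ to see that $A_j(x)\cap E_t$ has density $0$ at $x$. Thus $T_jw(x)=\tau_j(x)$, and
\[
I_{E_t}(x)=\{j:\tau_j(x)>t\}\qquad\text{whenever }t\notin\{\tau_1(x),\dots,\tau_{k(x)}(x)\}.
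\]
By $\sigma$-finiteness, the sets $\{x\in S:\tau_j(x)=t\}$ are null for all but countably many $t$. Hence (F3) and \eqref{theta} give, for almost every $t$,
\[
P(E_t,B)=\int_B\kappa_x(\{j:\tau_j(x)>t\})\,d\cH(x).
\]
The integrand is jointly Borel in $(x,t)$. Integrate in $t$ and apply Tonelli's theorem.
\end{proof}

\subsection*{Proof of (c)}
The statement is local, so by (F1) we may assume $w\in\BV(X)$. The existence of $Tw$ and the formula follow from (F2) and Lemma~\ref{levels}.

By (F2) there are $t_n\to\infty$ with $P(\{w>t_n\},X)\to0$. Also $\mu(\{w>t_n\})\to0$. If $T_jw(x)=+\infty$, then every set $\{w>t_n\}$ has lower density at least $\gamma$ at $x$. By Lemma~\ref{box}, such points form a null set. The same argument for $-w$ excludes the value $-\infty$. \qed

\section{The boundary penalty: proof of Theorem \ref{C}}

The space $X$ is the disjoint union of $\Omega$, $\Sigma$ and $\Omega^{(0)}$. The Lebesgue density theorem gives $\mu(\Sigma)=0$. Hence, by Theorems \ref{A} and \ref{B},
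\begin{equation}\label{onS}
\F(w,S)=f_\infty|Dw|(S)=f_\infty\int_S\Theta_x(Tw)\,d\cH
\end{equation}
for every $w\in\BV(\Omega^*)$ and every $\sigma$-finite Borel set $S\subset\Sigma$.

\subsection*{Proof of (a)}
Since $\partial^*\Omega\subset\Sigma$, the set $\Omega$ has finite perimeter by (F4). By (S2), at a.e.\ $x\in\Sigma$ every side is inner or outer.

Fix $u\in\BV(\Omega)$. Let $\zeta$ be a Lipschitz function with compact support in $\Omega^*$ and $\zeta=1$ near $\overline\Omega$. Put
\[
\tilde h=\zeta h\in\BV(X),\qquad w=u\chi_\Omega+\tilde h\chi_{X\setminus\Omega}\in L^1(X),\qquad E_t=\{w>t\}.
\]
Then $u^h=w+(h-\tilde h)$ on $\Omega^*$, and $u^h=w$ near $\overline\Omega$.

\smallskip\emph{Step 1: the level sets have finite perimeter.}
At $x\in\Omega$ we have $E_t\sim_x\{u>t\}$. At $x\in\Omega^{(0)}$ we have $E_t\sim_x\{\tilde h>t\}$. So by (F3),
\[
\cH(\partial^*E_t\setminus\Sigma)\le p(t):=\alpha^{-1}\big(P(\{u>t\},\Omega)+P(\{\tilde h>t\},X)\big),
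\]
and $p\in L^1(\R)$ by (F2). Whenever $p(t)<\infty$, (F4) shows that $E_t$ has finite perimeter. Then (F3) gives
\begin{equation}\label{dom}
P(E_t,B)\le c_d\,p(t)+c_d\,\cH(\Sigma\cap B)\qquad\text{for all Borel }B\subset X.
\end{equation}
By Lemma~\ref{levels}, $Tw$ exists a.e.\ on $\Sigma$, possibly with infinite entries. Its entries are the traces of $u$ on the inner sides and those of $h$ on the outer sides.

\smallskip\emph{Step 2: the traces are finite.}
Choose $0<t_n\uparrow\infty$ with $p(t_n)<\infty$ and $p(t_n)\to0$, and write $F_n=E_{t_n}$. These sets decrease, and $\mu(F_n)\to0$. We claim that $P(F_n,X)\to0$.

Consider the increasing sequence of Borel sets
\[
Z_n=\{x\in\Sigma:\ F_i\sim_xF_n\text{ for all }i\ge n\}.
\]
If $Tw(x)$ exists, then for all large $n$ we have $F_n\sim_xA_I(x)$, where $I=\{j:T_jw(x)=+\infty\}$. So the $Z_n$ cover almost all of $\Sigma$. Since $\cH(\Sigma)<\infty$, it follows that $\cH(\Sigma\setminus Z_n)\to0$.

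Fix $n$ and an open set $V\supset Z_n$. For $i\ge n$, the set $F_n\setminus F_i$ has density $0$ at every point of $Z_n$, so $P(F_n\setminus F_i,Z_n)=0$. By (F1) and \eqref{dom},
\begin{align*}
P(F_n\setminus F_i,V)&\le P(F_n,V\setminus Z_n)+P(F_i,V\setminus Z_n)\\
&\le P(F_n,V\setminus Z_n)+c_d\,p(t_i)+c_d\,\cH\big(\Sigma\cap(V\setminus Z_n)\big).
\end{align*}
As $i\to\infty$, $\chi_{F_n\setminus F_i}\to\chi_{F_n}$ in $L^1(X)$. Use lower semicontinuity on $V$ and subtract $P(F_n,V\setminus Z_n)$ to obtain
\[
P(F_n,Z_n)\le c_d\,\cH\big(\Sigma\cap(V\setminus Z_n)\big).
\]
The restriction of $\cH$ to $\Sigma$ is a finite Borel measure, hence outer regular. Taking the infimum over $V$ gives $P(F_n,Z_n)=0$. By \eqref{dom} again,
\[
P(F_n,X)=P(F_n,X\setminus Z_n)\le c_d\,p(t_n)+c_d\,\cH(\Sigma\setminus Z_n)\to0,
\]
as claimed.

If some $T_jw(x)=+\infty$, then every $F_n$ has lower density at least $\gamma$ at $x$. By Lemma~\ref{box}, these points form a null set. The same argument for $-u$ and $-h$ excludes the value $-\infty$.

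\smallskip\emph{Step 3: the identity.}
By (F2), \eqref{dom} with $B=X\setminus\Sigma$, and Lemma~\ref{levels},
\[
|Dw|(X)\le c_d\int_\R p\,dt+\int_\Sigma\Theta_x(Tu,Th)\,d\cH.
\]
So if the boundary integral is finite, then $w\in\BV(X)$ and hence $u^h\in\BV(\Omega^*)$. Conversely, if $u^h\in\BV(\Omega^*)$, the boundary integral is finite by \eqref{onS}. Since $u^h\in L^1(\Omega^*)$, both sides of \eqref{penalty} are therefore infinite when $u^h\notin\BV(\Omega^*)$.

If $u^h\in\BV(\Omega^*)$, then
\[
\F(u^h,\Omega^*)=\F(u,\Omega)+\F(u^h,\Sigma)+\F(u^h,\Omega^*\cap\Omega^{(0)}).
\]
By Theorem~\ref{A} and \eqref{onS}, the first two terms add up to $\mathcal J(u)$. The function $u^h-h$ vanishes outside $\Omega$, so it has approximate limit $0$ on $\Omega^*\cap\Omega^{(0)}$. By Lemma~\ref{local}, the third term equals $\F(h,\Omega^*\cap\Omega^{(0)})$. This proves \eqref{penalty}.

That last term is finite and independent of $u$. Every element of the nonempty class $\BV_h(\Omega)$ has the form $u^h$ with $u\in\BV(\Omega)$. The statement about minimizers follows. \qed

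\subsection*{Proof of (b)}
The inner sides are those indexed by $I_\Omega(x)$. For $t$ strictly between $s$ and $s'$, the set of indices whose trace exceeds $t$ is $I_\Omega(x)$ or its complement. For $t$ outside the closed interval between $s$ and $s'$, it is empty or full. Hence
\[
\Theta_x(Tu,Th)=|s-s'|\,\kappa_x(I_\Omega(x))=|s-s'|\,\theta_\Omega(x)
\]
by the symmetry of $\kappa_x$ and \eqref{theta}. \qed

\subsection*{Proof of (c)}
Put $z=w-h$. By (F2), there is a countable dense set $D$ of levels $t$ with $P(\{z>t\},\Omega^*)<\infty$. The Borel set $J$ is contained in $\bigcup_{t\in D}\partial^*\{z>t\}\cap\Omega^*$. So $J$, and hence $S$, is $\sigma$-finite by (F3).

Let $x\in\Omega^*\setminus(\Omega\cup S)$. If $x\in\Omega^{(0)}$, then $z$ has approximate limit $0$ at $x$. Otherwise $x\in\partial^*\Omega\setminus J$, so $z$ has an approximate limit in $[-\infty,\infty]$ at $x$. This limit is $0$, because $z=0$ $\mu$-a.e.\ outside $\Omega$ and $X\setminus\Omega$ has positive upper density at $x$. By Lemma~\ref{local}, $\F(w,\cdot)=\F(h,\cdot)$ on $\Omega^*\setminus(\Omega\cup S)$. Therefore
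\[
\F(w,\Omega^*)=\F(w,\Omega)+\F(w,S)-\F(h,S)+\F(h,\Omega^*\setminus\Omega),
\]
with all terms finite. Apply \eqref{onS} to $w$ and to $h$. \qed

\section{Examples}

\begin{example}[No scalar formula for the bulk density]\label{ex1}
We adapt the fat Cantor weight of \cite{HKLL} to two directions. Let $K\subset[0,1]$ be compact, nowhere dense and of positive length. On the Euclidean plane let $\mu=\omega\mathcal L^2$, where
\[
\omega(x)=\begin{cases}1/4,&x_1\notin K,\\ 1/2,&x_1\in K,\ x_2\notin K,\\ 1,&x\in K\times K.\end{cases}
\]
The weight lies between two positive constants. So this is a PI space, the identity is a chart, and $|\cdot|_x$ is the Euclidean norm. We claim that
\begin{equation}\label{exN}
N_x(\xi)=\tfrac14|\xi_1|+\tfrac12|\xi_2|\qquad\text{for $\mu$-a.e. }x\in K\times K.
\end{equation}

Since $\R\setminus K$ is open and dense, there are nondecreasing Lipschitz functions $s_i$ that converge uniformly to the identity and satisfy $s_i'=0$ a.e.\ on $K$. Testing with $s_i(x_1)$ and $s_i(x_2)$ on open rectangles gives $|Dx_1|\le\frac14\mathcal L^2$ and $|Dx_2|\le\frac12\mathcal L^2$. This proves ``$\le$'' in \eqref{exN}.

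For the converse, let $v(x)=\xi\cdot x$ and
\[
b(x)=\big(\tfrac14\operatorname{sgn}(\xi_1)\chi_K(x_2),\ \tfrac12\operatorname{sgn}(\xi_2)\chi_K(x_1)\big).
\]
This field is divergence free and satisfies $|b|\le\omega$. If locally Lipschitz functions $v_i$ converge to $v$ in $L^1_\loc(V)$, and $\phi\in C_c^\infty(V)$ with $0\le\phi\le1$, then
\[
\int_Vg_{v_i}\,d\mu\ge\int\phi\,b\cdot\nabla v_i\,dx=-\int v_i\,b\cdot\nabla\phi\,dx\ \longrightarrow\ \int\phi\,b\cdot\xi\,dx.
\]
So $|Dv|\ge(b\cdot\xi)\mathcal L^2$, which proves \eqref{exN}.

Now take $f(t)=\sqrt{1+t^2}$. The convex conjugate of an infimal convolution is the sum of the conjugates. Hence, a.e.\ on $K\times K$,
\[
\Phi_f(x,\xi)=\max\Big\{\beta\cdot\xi+\sqrt{1-|\beta|^2}:\ |\beta_1|\le\tfrac14,\ |\beta_2|\le\tfrac12\Big\}.
\]
The functions $u=5x_2$ and $v=4x_1+3x_2$ satisfy $g_u=g_v=5$ and $a_u=a_v=5/2$ a.e.\ on $K\times K$. On the rectangle above, the partial derivatives of $\sqrt{1-|\beta|^2}$ have modulus less than $1$. So the maxima are attained at $(0,\frac12)$ and $(\frac14,\frac12)$ respectively, and
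\[
\Phi_f(x,du)=\frac52+\frac{\sqrt{12}}4\ \ne\ \frac52+\frac{\sqrt{11}}4=\Phi_f(x,dv).
\]
Thus no function of $(x,a_u,g_u)$ represents the relaxed area.
\end{example}

\begin{example}[Several traces are needed]
Let $X$ consist of four half-lines joined at a point $o$, with the length metric and length measure. This is a standard non-local PI space. Here $0<\cH(\{o\})<\infty$, and the sides at $o$ are the four half-lines. A union of $l$ of them has perimeter
\[
\min_{c\in\R}\big(l|1-c|+(4-l)|c|\big)=\min\{l,4-l\}.
\]
By \eqref{Theta}, for $z_1\le z_2\le z_3\le z_4$ we get $\cH(\{o\})\Theta_o(z)=z_4+z_3-z_2-z_1$.

Let $\Omega$ be the union of two open unit segments starting at $o$, and let $h=0$. The penalty at $o$ is $f_\infty(|T_1u|+|T_2u|)$. The inner traces $(1,0)$ and $(1,1)$ give the same lower and upper approximate limits of $u^h$ at $o$, but different penalties.
\end{example}

\begin{example}[The hypotheses of Theorem \ref{C}]\label{ex3}
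Let $X=\R$ with Lebesgue measure, so that $\cH$ is twice the counting measure.

In (a), finiteness of $\cH(\Sigma)$ cannot be weakened to $\sigma$-finiteness. For $\Omega=\bigcup_{n\ge1}(\frac1{n+1},\frac1n)$, the set $\Sigma$ is countable and contains $0$. The function equal to $(-1)^n$ on the $n$th interval belongs to $\BV(\Omega)$, but has no trace along the inner side at $0$.

In (c), the hypothesis on $\Gamma$ cannot be dropped. Let $\Omega$ be $(0,1)$ minus the middle-thirds Cantor set, let $h=0$, and let $c$ be the Cantor function. Then $w=\min\{c,1-c\}$, extended by zero, belongs to $\BV_h(\Omega)$ and is continuous. So $\Theta_x(Tw)=\Theta_x(Th)=0$ at every point. Nevertheless,
\[
\F(w,\Omega^*)-\F(w,\Omega)-\F(h,\Omega^*\setminus\Omega)=f_\infty|Dw|(\partial\Omega)=f_\infty>0.
\]
\end{example}

\end{document}
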